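# A short proof of the Ge–Li inequalities for minimal hypersurfaces in spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge and Li proved sharp bounds for the mean square of a coordinate function on a closed minimal hypersurface of $\mathbb S^{n+1}$. The equality cases characterize the equator, the Integral-Einstein hypersurfaces of constant scalar curvature, and the minimal Clifford torus $S^1\times S^{n-1}$. We give a short proof of the whole theorem that uses only the structure equations of a hypersurface and integration by parts. It needs no Reilly formula, no theorem on the Gauss map and no classification result. We also derive their characterization of Integral-Einstein hypersurfaces from a single divergence.

## 1. The theorem

Let $x:M^n\to\mathbb S^{n+1}\subset\mathbb R^{n+2}$, $n\ge2$, be an immersion of a closed connected manifold. Let $\nu$ be a unit normal, $A=-d\nu$ the shape operator, and $S=\operatorname{tr}A^2$. **All integrals are taken over $M$, with the Riemannian measure normalized to total mass $1$.** If $\nu$ is not globally defined, we pass to a double cover. This changes neither the integrals nor the image.

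Decompose a unit vector $a\in\mathbb R^{n+2}$ along $M$ as
$$a=T+ux+v\nu,\qquad |T|^2+u^2+v^2=1,$$
where $T$ is tangent, $u=\langle x,a\rangle$ and $v=\langle\nu,a\rangle$. Put
$$m(a)=\int u^2,\qquad m_-=\min_{|a|=1}m(a),\qquad m_+=\max_{|a|=1}m(a).$$

Let $R$ be the scalar curvature and $E=\operatorname{Ric}-\frac Rn I$. Following Ge and Li [1], call $M$ *Integral-Einstein* (IE) if $\int\langle ET,T\rangle=0$ for every $a$. This is automatic for $n=2$. If $M$ is minimal, the Gauss equation gives
$$\operatorname{Ric}=(n-1)I-A^2,\qquad R=n(n-1)-S,\qquad E=\tfrac Sn I-A^2,$$
so constant scalar curvature means constant $S$.

**Theorem 1** (Ge–Li [1, Theorem 2.8]). *If $M$ is minimal, then*
$$0\le m_-\le\frac1{n+2}\le m_+\le\frac1{n+1}.$$

*(i) Equality in the first inequality, or in the last, holds if and only if $M$ is totally geodesic.*

*(ii) Suppose $S$ is constant. Equality in the second inequality, or in the third, holds if and only if $M$ is IE and not totally geodesic.*

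*(iii) Suppose $S$ is a positive constant. Then $m_-\ge\frac1{2n}$, with equality if and only if $x(M)$ is congruent to*
$$C=S^1\Big(\sqrt{\tfrac1n}\Big)\times S^{n-1}\Big(\sqrt{\tfrac{n-1}n}\Big).$$

The equality case in (iii) is stated for the image because finite covers of $C$ also attain the bound.

### Previous work and what is new

The only earlier proof I know is the one in [1]. The later papers [2, 3] reuse its estimates or quote its results. In [1] the inequalities come from a trace, two integrations by parts and an eigenvalue bound. We keep these elementary ingredients.

The rest of that proof concerns the equality cases and rests on three further inputs. The new proof removes all three.

1. **The value $\frac1{n+1}$.** Here [1] invokes the theorem of Nomizu and Smyth [4] that a closed hypersurface with Gauss image in an equator is totally geodesic. We replace it by the identity $T(TS)=2(1+u^2)S$, read at a maximum point of $S$.

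2. **The value $\frac1{n+2}$.** Here [1] first proves a general characterization of IE hypersurfaces, by expanding Reilly's formula [5]. We bypass that theorem. The IE criterion and the bound $\frac1{2n}$, which have separate proofs in [1], are the cases $k=1$ and $k=n-1$ of one identity, (5) below.

3. **The value $\frac1{2n}$.** Here [1] relies on the classification of hypersurfaces with two constant principal curvatures, and then evaluates an integral over $C$. We write down the plane of the circle factor, which gives both implications. We also treat the zeros of $T$, where equality gives no direct information about $A$.

Formulas (1)–(3) below are classical; see [4, 6]. So is the use of the Codazzi equation to obtain $\nabla A=0$ in Step 4; compare [7, 8]. We prove them where they occur, so Section 2 is the entire proof.

## 2. Proof of Theorem 1

Let $D$ be the Euclidean derivative. For tangent fields $X,Y$,
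$$D_XY=\nabla_XY-\langle X,Y\rangle x+\langle AX,Y\rangle\nu .$$
Differentiate the constant vector $a=T+ux+v\nu$ and separate the three components:
$$\nabla u=T,\qquad \nabla v=-AT,\qquad \nabla T=vA-uI. \tag{1}$$
The Codazzi equation $(\nabla_XA)T=(\nabla_TA)X$ then gives
$$\nabla(AT)=\nabla_TA+vA^2-uA. \tag{2}$$
Since $\operatorname{tr}A=0$, taking traces yields
$$\Delta u=-nu,\qquad \Delta v=-Sv. \tag{3}$$
Integrate by parts, and use $|T|^2+u^2+v^2=1$ for the last equality:
$$\int|T|^2=n\,m(a),\qquad \int|AT|^2=\int Sv^2,\qquad \int v^2=1-(n+1)m(a). \tag{4}$$

**Step 1: the chain of inequalities.** The function $m$ is a nonnegative quadratic form on $\mathbb R^{n+2}$ with trace $\int|x|^2=1$. Hence $0\le m_-\le\frac1{n+2}\le m_+$. Moreover, either of $m_\pm$ equals $\frac1{n+2}$ exactly when $m(a)=\frac1{n+2}$ for all unit $a$. By (4), $m(a)\le\frac1{n+1}$, with equality exactly when $v\equiv0$.

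**Step 2: proof of (i).** If $A\equiv0$, then $\nu$ is constant. So $m(\nu)=0$, and $m(a)=\frac1{n+1}$ for $a\perp\nu$.

If $m(a)=0$, then $u\equiv0$ and $T\equiv0$. So $\nu=\pm a$ and $A\equiv0$.

If $m(a)=\frac1{n+1}$, then $v\equiv0$. So $AT=0$ by (1), and $\nabla_TA=uA$ by (2). Differentiating $S=|A|^2$ twice along $T$ gives
$$TS=2uS,\qquad T(TS)=2|T|^2S+4u^2S=2(1+u^2)S.$$
At a maximum point of $S$ we have $T(TS)\le0$, since this is the second derivative of $S$ along an integral curve of $T$. Hence $S\equiv0$.

**Step 3: proof of (ii) and of the bound in (iii).** If $S\equiv0$, then $m_-=0$, so neither middle equality holds. Let $S$ be a positive constant from now on. By (4), for every real $k$,
$$\boxed{\ \int\Big(\frac kn\,S\,|T|^2-|AT|^2\Big)=S\,\big((n+1+k)\,m(a)-1\big).\ } \tag{5}$$

For $k=1$ the left side is $\int\langle ET,T\rangle$. So $M$ is IE if and only if $m(a)=\frac1{n+2}$ for all unit $a$. With Step 1, this proves (ii).

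For $k=n-1$ the integrand is $\kappa^2|T|^2-|AT|^2$, where $\kappa=\sqrt{(n-1)S/n}$. It is nonnegative. Indeed, if $Ae=\lambda e$ and $|e|=1$, then Cauchy–Schwarz gives
$$|\lambda|=\big|\big\langle A,\ e\otimes e-\tfrac1nI\big\rangle\big|\le\kappa, \tag{6}$$
with equality only if $A$ is a multiple of $e\otimes e-\frac1nI$. Hence $m(a)\ge\frac1{2n}$.

**Step 4: equality in (iii).** Suppose $x(M)$ is congruent to $C$. Let $a_1,a_2$ be an orthonormal basis of the plane of the circle factor. Then $m(a_1)+m(a_2)=\frac1n$, so $m_-\le\frac1{2n}$ and equality holds.

Conversely, suppose $m(a)=\frac1{2n}$. Then $|AT|=\kappa|T|$ everywhere. So wherever $T\neq0$, some eigenvalue attains equality in (6). Such points are dense: on an open set where $T=0$, equations (1) and (3) would give $u=v=0$, that is, $a=0$. By continuity and connectedness, after reversing $\nu$ if necessary, $A$ has at every point the simple eigenvalue $\kappa$ and the eigenvalue $-\kappa/(n-1)$ of multiplicity $n-1$.

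If $Y,Z$ are local eigenvector fields with the same constant eigenvalue $\lambda$, then
$$\langle(\nabla_XA)Y,Z\rangle=\langle(\lambda I-A)\nabla_XY,Z\rangle=0.$$
By Codazzi the left side is symmetric in $X,Y,Z$. Among any three eigenvectors, two share an eigenvalue, so $\nabla A=0$. A local unit $\kappa$-eigenvector field $e$ is therefore parallel, and
$$0=\operatorname{Ric}(e,e)=n-1-\kappa^2.$$

Put $w=x-\kappa\nu$. Then $|w|^2=n$, and
$$D_Xe=-\langle X,e\rangle w,\qquad D_Xw=X+\kappa AX=n\langle X,e\rangle e.$$
So $e\wedge w$ is locally constant, and $\Pi=\operatorname{span}(e,w)$ is a fixed plane in $\mathbb R^{n+2}$. The projection of $x$ to $\Pi$ has squared length $\langle x,w\rangle^2/|w|^2=\frac1n$. Thus $x(M)$ lies in the torus $C\subset\Pi\oplus\Pi^\perp$. It is open and closed in $C$, so it equals $C$. ∎

**Remark.** The implication $v\equiv0\Rightarrow S\equiv0$ in Step 2 uses only (1) and (2), which do not require minimality. It therefore reproves the quoted Nomizu–Smyth theorem for every closed hypersurface.

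## 3. The general IE characterization

Section 2 did not need the characterization of IE hypersurfaces in [1]. That result also follows directly from (1) and (2), without Reilly's formula or the Cheng–Yau operator [9] used there. Put $\rho=\frac R{n(n-1)}$ and $f_3=\operatorname{tr}A^3$.

**Theorem 2** (Ge–Li [1, Theorem 2.2]). *For every closed hypersurface, minimal or not, and every unit vector $a$,*
$$\frac1{n-1}\int\langle ET,T\rangle=\int\big(1-(n+1)u^2-v^2\big)-\int(\rho-1)\big(1-u^2-(n+1)v^2\big). \tag{7}$$
*If $M$ is minimal, then*
$$\int\langle ET,T\rangle=\frac1n\int S\big(1-u^2-(n+1)v^2\big). \tag{8}$$
*If $M$ is minimal and $S$ is constant, then*
$$\begin{aligned}\int\langle ET,T\rangle&=S\Big((n+2)\int u^2-1\Big)=\frac S{n+1}\Big(1-(n+2)\int v^2\Big)\\&=S\int(u^2-v^2)=\int f_3\,uv.\end{aligned} \tag{9}$$
*In each case, $M$ is IE if and only if any one of the right-hand expressions vanishes for all $a$.*

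*Proof.* Let $h=\operatorname{tr}A$, and let $P=hI-A$ be the first Newton tensor, familiar from the Minkowski formulas [10]. Put $\sigma=h^2-S$. The Gauss equation $\operatorname{Ric}=(n-1)I+AP$ gives
$$E=AP-\tfrac\sigma nI,\qquad \sigma=n(n-1)(\rho-1).$$
Taking traces in (1) and (2), we find $\operatorname{div}T=hv-nu$ and $\operatorname{div}(AT)=Th+Sv-hu$. Hence $\operatorname{div}(PT)=\sigma v-(n-1)hu$, and
$$\operatorname{div}\big((n-1)uT+vPT\big)=(n-1)\big(|T|^2-nu^2\big)-\frac\sigma n\big(|T|^2-nv^2\big)-\langle ET,T\rangle .$$
Integrating and substituting $|T|^2=1-u^2-v^2$ gives (7).

If $h=0$, then $\sigma=-S$, and the first integral on the right of (7) vanishes by (4). This gives (8).

Now let $h=0$ and let $S$ be constant. The first three equalities in (9) follow from $E=\frac SnI-A^2$ and (4). For the last, Codazzi gives $\operatorname{div}A=0$, so by (2)
$$\operatorname{div}(A^2T)=\operatorname{tr}\big(A\,\nabla(AT)\big)=\tfrac12TS+f_3v-Su=f_3v-Su.$$
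Multiply by $u$ and integrate by parts:
$$\int f_3\,uv=S\int u^2-\int|AT|^2=S\int(u^2-v^2).\qquad∎$$

The examples of [1, Corollary 2.4] follow.

- Suppose $M$ is minimal, $S>n$ is constant and $f_3$ is constant. As in [1], (3) gives $(S-n)\int uv=0$, so $M$ is IE by (9). This covers the minimal isoparametric hypersurfaces with $g\ge3$ principal curvatures, which satisfy $S=(g-1)n$ [11].

- For $n\ge3$ and $0<r<1$, the product $S^1(r)\times S^{n-1}(\sqrt{1-r^2})$ is not IE. In [1] this is a long calculation left to the reader, but no calculation is needed. Take $a$ in the plane of the circle. Then $T\not\equiv0$ is tangent to the circle factor, so $\operatorname{Ric}(T,T)=0$. Since $R>0$, we get $\int\langle ET,T\rangle=-\frac Rn\int|T|^2<0$.
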